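\documentclass[a4paper,11pt]{amsart}
\usepackage{amssymb}
\usepackage[colorlinks=true]{hyperref}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\DD}{\mathbb{D}}
\newcommand{\OO}{\mathrm{O}}
\newcommand{\octa}{\mathbb{O}}
\newcommand{\qq}{\mathrm{q}}
\newcommand{\rp}{\mathrm{p}}
\newcommand{\rh}{\mathrm{h}}
\newcommand{\bH}{\mathbf{H}}
\newcommand{\bT}{\mathbf{T}}
\newcommand{\bC}{\mathbf{C}}
\newcommand{\bN}{\mathbf{N}}
\newcommand{\bd}{\mathbf{d}}
\newcommand{\bt}{\mathbf{t}}
\newcommand{\be}{\pmb{e}}
\newcommand{\bl}{\pmb{\lambda}}
\newcommand{\Idd}{\mathbf{1}}
\newcommand{\cT}{\pmb{\mathcal{T}}}
\newcommand{\cC}{\pmb{\mathcal{C}}}
\newcommand{\cL}{\mathcal{L}}
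\newcommand{\norm}[1]{\lVert#1\rVert}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title[Harmonic factorization without binary forms]{Harmonic factorization and reconstruction without binary forms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give short proofs of the harmonic factorization theorem and of the four reconstruction theorems of Olive, Kolev, Desmorat and Desmorat for the harmonic part of the elasticity tensor. The factorization follows by induction from one complex root and one division. The orthotropic formula is Lagrange interpolation at three points. The tetragonal and trigonal formulas both come from a quadratic map on a plane with two known zeros.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

An elasticity tensor splits into two scalars, two deviators and a fourth-order harmonic tensor $\bH$~\cite{Bac}. In order to describe $\bH$ by second-order tensors, Olive, Kolev, Desmorat and Desmorat~\cite{OKDD} introduced the \emph{harmonic product} $\ast$. Their main result has two parts.

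The first is the \emph{harmonic factorization theorem} \cite[Theorem 3.8]{OKDD}: a harmonic tensor of order $kn$ is a harmonic product of $k$ harmonic tensors of order $n$. It is equivalent to Sylvester's theorem on Maxwell's multipoles~\cite{Syl} (see~\cite{Dow} for its history). The proofs known to us fall into two families, which are compared in~\cite{Den}.
\begin{itemize}
\item One intersects a curve of degree $n$ with the isotropic conic and applies B\'ezout's theorem~\cite{Syl,CH,KW}.
\item The other passes to a binary form of degree $2n$, factors it, and transports the factors back~\cite{Bac,ZZ,Den,OKDD}.
\end{itemize}
Both treat all $2n$ roots at once. They must pair the roots with their multiplicities, identify the resulting product with the given polynomial, and show that the remaining constant is real.

The second part is the \emph{equivariant reconstruction} of $\bH$ from its second-order covariants in the transversely isotropic and orthotropic classes and, up to a cubic remainder, in the tetragonal and trigonal classes \cite[Theorems 5.2, 5.5, 6.4, 6.9]{OKDD}. These formulas are justified there by evaluation on normal forms, and the evaluation is not displayed. We know of no other proof, apart from a variant of the transversely isotropic formula in~\cite[Appendix C]{DADOK}.

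We prove both parts in full, with the same constants. For the factorization we use \emph{one} root, which splits off one real linear factor, so that the three tasks above disappear. For the reconstruction we derive the formulas by hand. In particular, the tetragonal and trigonal theorems become a single statement, whose proof never computes $\bH^{2}$ or a harmonic projection.

Several ingredients are borrowed. Working modulo $x^{2}+y^{2}+z^{2}$ is classical~\cite{Bac,LR}. The parametrization of the isotropic conic and the real plane attached to an isotropic vector both occur in~\cite{KW}, as does the uniqueness argument of Proposition~\ref{prop:unique}. Our division step is an elementary case of Noether's $AF+BG$ theorem, and algebraists know the underlying fact as unique factorization on a conic without real points (see~\cite{Sam}). The reconstruction formulas, and the two cubes of Section~\ref{sec:cubic}, are due to~\cite{OKDD}. Only the shorter derivations are claimed here.

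\subsection*{Organization of the paper}
Section~\ref{sec:product} describes the harmonic product, and Section~\ref{sec:fact} proves the factorization theorem. Section~\ref{sec:normal} lists the standard normal forms and computes their covariants. The reconstruction theorems are proved in Sections~\ref{sec:second} and~\ref{sec:cubic}.

\subsection*{Notations}
\begin{itemize}
\item $(x,y,z)=(x_{1},x_{2},x_{3})$ are orthonormal coordinates, and $\qq=x^{2}+y^{2}+z^{2}$;
\item polynomials are real and homogeneous, and $\equiv$ is congruence modulo $\qq$;
\item a totally symmetric tensor $\mathbf{S}$ is identified with the polynomial $\mathbf{S}(\pmb{x},\dotsc,\pmb{x})$;
\item $(.)'$ is the deviatoric part, and $(.)_{0}$ is the orthogonal projection onto harmonic (totally symmetric and traceless) tensors;
\item when $i,j,k$ occur together as indices, $\{i,j,k\}=\{1,2,3\}$.
\end{itemize}

\section{The harmonic product}\label{sec:product}

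On totally symmetric tensors, the trace is the adjoint of multiplication by $\qq$. The orthogonal complement of the harmonic polynomials therefore consists of the multiples of $\qq$, and $(\rp)_{0}$ is the only harmonic polynomial congruent to $\rp$. The harmonic product is defined by $\rh_{1}\ast\rh_{2}:=(\rh_{1}\rh_{2})_{0}$, so it is ordinary multiplication modulo $\qq$. For harmonic $\rh,\rh_{1},\dotsc,\rh_{k}$,
\begin{equation}\label{eq:mod}
\rh=\rh_{1}\ast\dotsb\ast\rh_{k}\iff \rh\equiv\rh_{1}\dotsm\rh_{k}.
\end{equation}

\section{Harmonic factorization}\label{sec:fact}

\begin{thm}[Sylvester]\label{thm:Syl}
Every polynomial $\rp$ of degree $n\ge1$ is congruent to a product of $n$ real linear forms.
\end{thm}

\begin{proof}
First, $\rp$ and $\qq$ have a common zero $\zeta\ne0$ in $\CC^{3}$. Indeed, $\qq$ vanishes at $(-1,\mathrm{i},0)$ and at every point $\zeta(t)=(1-t^{2},\mathrm{i}(1+t^{2}),2t)$. If $\rp(-1,\mathrm{i},0)\neq0$, then $\rp(\zeta(t))$ has degree $2n$ in $t$, so it has a root.

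The equation $\qq(\zeta)=0$ says that the real and imaginary parts of $\zeta$ are orthogonal and have the same length. After scaling $\zeta$ and rotating the frame, we may thus assume that $\zeta=(1,\mathrm{i},0)$. Replacing $x^{2}$ repeatedly by $-y^{2}-z^{2}$ gives
\[
\rp\equiv z\,\rp_{1}+y^{n-1}(\alpha x+\beta y),\qquad \alpha,\beta\in\RR,
\]
with $\rp_{1}$ of degree $n-1$. Evaluation at $\zeta$ gives $\alpha+\mathrm{i}\beta=0$. Hence $\rp\equiv z\,\rp_{1}$, and we conclude by induction on $n$.
\end{proof}

\begin{thm}[Harmonic factorization]\label{thm:fact}
Every harmonic polynomial $\rh$ of degree $kn$ can be written $\rh=\rh_{1}\ast\dotsb\ast\rh_{k}$, with each $\rh_{j}$ harmonic of degree $n$.
\end{thm}

\begin{proof}
Divide the $kn$ linear factors of Theorem~\ref{thm:Syl} into $k$ groups of $n$. Let $\rh_{j}$ be the harmonic projection of the product of the $j$-th group, and apply~\eqref{eq:mod}.
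\end{proof}

The uniqueness of the multipoles is not needed below, but it is obtained in the same way.

\begin{prop}\label{prop:unique}
If $\ell_{1}\dotsm\ell_{n}\equiv m_{1}\dotsm m_{n}$ for nonzero real linear forms, then, after reordering, $m_{j}=c_{j}\ell_{j}$ with $c_{1}\dotsm c_{n}=1$.
\end{prop}

\begin{proof}
Choose a frame in which $m_{1}$ is a multiple of $z$. Some $\ell_{j}$ vanishes at $(1,\mathrm{i},0)$ and, being real, is also a multiple of $z$. Since $\qq$ is irreducible, we can cancel $z$ and use induction.
\end{proof}

\section{Normal forms and their covariants}\label{sec:normal}

A fourth-order harmonic tensor $\bH$ acts on symmetric matrices by $(\bH\mathbf{a})_{pq}=H_{pqrs}a_{rs}$. We use the following covariants and invariants from~\cite{BKO}:
\[
\bd_{2}=\tr_{13}\bH^{2},\quad \bd_{3}=\tr_{13}\bH^{3},\quad \bd_{4}=\bd_{2}^{2},\quad \bd_{5}=\bd_{2}(\bH\bd_{2}),\quad J_{m}=\tr\bd_{m}.
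\]
Note that $J_{2}=\norm{\bH}^{2}$ and $J_{3}=\bH^{2}\cdot\bH$.

\subsection{Normal forms}
Like~\cite{OKDD}, we start from the following facts \cite[Section 5]{AKP}, written here in polynomial form. The principal axis of each group is $Oz$, and $Ox$ is a two-fold axis.
\begin{enumerate}
\item The tensors fixed by $\DD_{2}$ are
\begin{equation}\label{eq:D2}
\bH=\sum_{i}\lambda_{i}\,(x_{j}^{4}-6x_{j}^{2}x_{k}^{2}+x_{k}^{4}).
\end{equation}
Such a tensor is orthotropic exactly when $\Delta:=\prod_{i<j}(\lambda_{i}-\lambda_{j})^{2}\ne0$. On the orthotropic class, the elementary symmetric functions $\sigma_{1},\sigma_{2},\sigma_{3}$ of the $\lambda_{i}$ are rational invariants of $\bH$.
\item The tensors fixed by $\OO(2)$ are the multiples of $\bT$, given by $\lambda=(4,4,-1)$. Those fixed by the group $\octa$ of the coordinate cube are the multiples of $\bC$, given by $\lambda=(4,4,4)$.
\item For $n=4$ and $n=3$, the tensors fixed by $\DD_{n}$ are $\delta\bT+\sigma\bN_{n}$, where
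\[
\bN_{4}=-\operatorname{Re}(x+\mathrm{i}y)^{4},\qquad \bN_{3}=-4z\operatorname{Im}(x+\mathrm{i}y)^{3}.
\]
\end{enumerate}
The parameters $\lambda_{i},\delta,\sigma$ are those of~\cite{OKDD}. All the formulas below are equivariant, so we prove them for these normal forms.

\subsection{Tensors fixed by $\DD_{2}$}
Set $\bl=\operatorname{diag}(\lambda_{1},\lambda_{2},\lambda_{3})$. Multiples of $\Idd$ are written as scalars, so that $\bl^{3}=\sigma_{1}\bl^{2}-\sigma_{2}\bl+\sigma_{3}$.

\begin{lem}\label{lem:D2}
The tensor~\eqref{eq:D2} satisfies
\begin{align}
\bH&\equiv\textstyle\sum_{i}(4\sigma_{1}-7\lambda_{i})\,x_{i}^{4},\label{eq:diag}\\
\bd_{2}&=4\sigma_{1}^{2}-6\sigma_{2}-2\sigma_{1}\bl-2\bl^{2},\label{eq:d2}\\
\bd_{3}&=5\sigma_{1}\sigma_{2}-8\sigma_{3}-(4\sigma_{1}^{2}+\sigma_{2})\bl+4\sigma_{1}\bl^{2},\label{eq:d3}\\
\bH\bd_{2}&=6\sigma_{1}\sigma_{2}-2(4\sigma_{1}^{2}+\sigma_{2})\bl+8\sigma_{1}\bl^{2}.\label{eq:Hd2}
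\end{align}
\end{lem}

\begin{proof}
Since $2x_{j}^{2}x_{k}^{2}\equiv x_{i}^{4}-x_{j}^{4}-x_{k}^{4}$, the factor of $\lambda_{i}$ in~\eqref{eq:D2} is congruent to $4(x^{4}+y^{4}+z^{4})-7x_{i}^{4}$. This is~\eqref{eq:diag}.

The covariants are fixed by $\DD_{2}$, hence diagonal. The operator $\bH$ multiplies the off-diagonal entry $(j,k)$ of a matrix by $-2\lambda_{i}$. It acts on the diagonal by the matrix $L$ with $L_{ii}=\sigma_{1}-\lambda_{i}$ and $L_{jk}=-\lambda_{i}$. Therefore
\[
(\bd_{m})_{ii}=(L^{m})_{ii}+\tfrac12(-2)^{m}(\lambda_{j}^{m}+\lambda_{k}^{m}),\qquad m=2,3.
\]
Here $(L^{2})_{ii}=2\sigma_{1}(\sigma_{1}-\lambda_{i})-2\sigma_{2}$. Moreover $L^{3}=2\sigma_{1}L^{2}-3\sigma_{2}L$, because $L$ has zero row sums, trace $2\sigma_{1}$, and principal $2\times2$ minors $\sigma_{2}$. This gives~\eqref{eq:d2} and~\eqref{eq:d3}. Finally, $\bH\Idd=0$ and
\[
(\bH\bl)_{ii}=\sigma_{2}-3\lambda_{j}\lambda_{k},\qquad (\bH\bl^{2})_{ii}=(\lambda_{i}^{2}-\lambda_{j}\lambda_{k})(\sigma_{1}-\lambda_{i}),
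\]
with $\lambda_{j}\lambda_{k}=\lambda_{i}^{2}-\sigma_{1}\lambda_{i}+\sigma_{2}$. So~\eqref{eq:Hd2} follows from~\eqref{eq:d2}.
\end{proof}

Taking traces gives $J_{2}=8\sigma_{1}^{2}-14\sigma_{2}$ and $J_{3}=6\sigma_{1}\sigma_{2}-24\sigma_{3}$. Set $\bt:=(\be_{3}\otimes\be_{3})'\equiv z^{2}$. For $\bT$ and $\bC$, the lemma and~\eqref{eq:mod} give
\begin{equation}\label{eq:TC}
\begin{aligned}
\bd_{2}'(\bT)&=100\,\bt, & J_{2}(\bT)&=280, & J_{3}(\bT)&=720, & \bT&=35\,\bt\ast\bt,\\
\bd_{2}'(\bC)&=0, & J_{2}(\bC)&=480, & J_{3}(\bC)&=1920.
\end{aligned}
\end{equation}

\section{Reconstruction from second-order covariants}\label{sec:second}

\subsection{The transversely isotropic class}

\begin{thm}
If $\bH$ is transversely isotropic, then $\bH=\dfrac{63}{25J_{3}}\,\bd_{2}'\ast\bd_{2}'$.
\end{thm}

\begin{proof}
For $\bH=\delta\bT$ with $\delta\neq0$, \eqref{eq:TC} gives $\bd_{2}'\ast\bd_{2}'=10^{4}\delta^{3}\,\bH/35$ and $J_{3}=720\,\delta^{3}$.
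\end{proof}

\subsection{The orthotropic class}
We first recover the formula of~\cite{OKDD} which expresses $\bl'$ as a rational covariant of $\bH$.

\begin{lem}\label{lem:lambda}
We have $8\Delta\,\bl'=\alpha_{2}\bd_{2}'+\alpha_{3}\bd_{3}'-54\sigma_{3}\bd_{4}'+11\sigma_{2}\bd_{5}'$, where
\[
\alpha_{2}=2(112\sigma_{1}^{2}\sigma_{3}+21\sigma_{1}\sigma_{2}^{2}-270\sigma_{2}\sigma_{3}),\qquad
\alpha_{3}=8(14\sigma_{1}\sigma_{3}-11\sigma_{1}^{2}\sigma_{2}+15\sigma_{2}^{2}).
\]
\end{lem}

\begin{proof}
From~\eqref{eq:d2} and the cubic equation of $\bl$,
\[
\tfrac12\bl\bd_{2}=-\sigma_{3}+2(\sigma_{1}^{2}-\sigma_{2})\bl-2\sigma_{1}\bl^{2},\quad
\tfrac12\bl^{2}\bd_{2}=-2\sigma_{1}\sigma_{3}+(2\sigma_{1}\sigma_{2}-\sigma_{3})\bl-2\sigma_{2}\bl^{2}.
\]
Multiplying~\eqref{eq:d2} and~\eqref{eq:Hd2} by $\bd_{2}$ then gives the last two rows of this table of coefficients:
\[
\begin{array}{c|c|c}
 & \bl' & (\bl^{2})'\\ \hline
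\bd_{2}' & -2\sigma_{1} & -2\\
\bd_{3}' & -4\sigma_{1}^{2}-\sigma_{2} & 4\sigma_{1}\\
\bd_{4}' & 4(-4\sigma_{1}^{3}+3\sigma_{1}\sigma_{2}+\sigma_{3}) & 20\sigma_{2}\\
\bd_{5}' & 4(-8\sigma_{1}^{4}+11\sigma_{1}^{2}\sigma_{2}+2\sigma_{2}^{2}-4\sigma_{1}\sigma_{3}) & 4\sigma_{1}(8\sigma_{1}^{2}-9\sigma_{2})
\end{array}
\]
Form the stated combination of the rows. In the second column, the first two rows contribute $1080\sigma_{2}\sigma_{3}-352\sigma_{1}^{3}\sigma_{2}+396\sigma_{1}\sigma_{2}^{2}$, and the last two contribute its opposite. The first column sums to
\[
8(\sigma_{1}^{2}\sigma_{2}^{2}+18\sigma_{1}\sigma_{2}\sigma_{3}-4\sigma_{1}^{3}\sigma_{3}-4\sigma_{2}^{3}-27\sigma_{3}^{2})=8\Delta.\qedhere
\]
\end{proof}

Define $\sigma_{eq}=\sqrt{\sigma_{1}^{2}-3\sigma_{2}}$ and $\cL=(\sigma_{1}^{3}-\frac92\sigma_{1}\sigma_{2}+\frac{27}{2}\sigma_{3})/\sigma_{eq}^{3}$. The eigenvalues $a_{i}=\lambda_{i}-\sigma_{1}/3$ of $\bl'$ are the roots of $t^{3}-ut-w$, where
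\begin{equation}\label{eq:uw}
u=\tfrac13\sigma_{eq}^{2},\qquad w=\tfrac{2}{27}\cL\sigma_{eq}^{3},\qquad \Delta=4u^{3}-27w^{2}=\tfrac{4}{27}\sigma_{eq}^{6}(1-\cL^{2}).
\end{equation}

\begin{thm}\label{thm:D2}
If $\bH$ is orthotropic, then
\[
\bH=h_{1}\,\bl'\ast\bl'+2h_{2}\,\bl'\ast(\bl'^{2})'+h_{3}\,(\bl'^{2})'\ast(\bl'^{2})',
\]
where $\bl'$ is the covariant of Lemma~\ref{lem:lambda} and
\[
h_{1}=\frac{5\sigma_{1}+7\cL\sigma_{eq}}{2(1-\cL^{2})\sigma_{eq}^{2}},\quad
h_{2}=-\frac{3(5\cL\sigma_{1}+7\sigma_{eq})}{2(1-\cL^{2})\sigma_{eq}^{3}},\quad
h_{3}=\frac{9(5\sigma_{1}+7\cL\sigma_{eq})}{2(1-\cL^{2})\sigma_{eq}^{4}}.
\]
\end{thm}

\begin{proof}
Let $A=\sum a_{i}x_{i}^{2}=\bl'$ and $B=\sum a_{i}^{2}x_{i}^{2}\equiv(\bl'^{2})'$. Since $(t-a_{j})(t-a_{k})=t^{2}+a_{i}t+a_{j}a_{k}$, we have Lagrange's formula
\[
(a_{i}-a_{j})(a_{i}-a_{k})\,x_{i}^{2}=B+a_{i}A+a_{j}a_{k}\,\qq\equiv a_{i}A+B.
\]
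Square it, multiply by $(a_{j}-a_{k})^{2}=4u-3a_{i}^{2}$, and insert the result in~\eqref{eq:diag}:
\[
\Delta\,\bH\equiv\sum_{i}\bigl(\tfrac53\sigma_{1}-7a_{i}\bigr)(4u-3a_{i}^{2})\,(a_{i}A+B)^{2}.
\]
The power sums $\sum a_{i}^{m}$ for $m=0,\dotsc,5$ are $3,\ 0,\ 2u,\ 3w,\ 2u^{2},\ 5uw$. So the sums $\sum a_{i}^{m}(4u-3a_{i}^{2})$ for $m=0,\dotsc,3$ are $6u,\ -9w,\ 2u^{2},\ -3uw$, and
\[
\Delta\,\bH\equiv(10\sigma_{1}u+63w)\bigl(\tfrac{u}{3}A^{2}+B^{2}\bigr)-2(15\sigma_{1}w+14u^{2})AB.
\]
By~\eqref{eq:mod} and~\eqref{eq:uw}, this is the stated formula. It also shows that the $h_{m}$ are rational in $\sigma_{1},\sigma_{2},\sigma_{3}$.
\end{proof}

\section{Reconstruction with a cubic remainder}\label{sec:cubic}

\subsection{Geometric picture}
Let $n=4$ or $3$, and let $P$ be the plane spanned by $\bT$ and $\bN_{n}$. The rotation by $\pi/n$ about $Oz$ fixes $\bT$ and changes the sign of $\bN_{n}$. Hence $\bT\perp\bN_{n}$, and we may always take $\sigma\geq0$. The nonzero components of $\bN_{4}$ and $\bN_{3}$ are $\pm1$, and counting them gives $\norm{\bN_{4}}^{2}=8$ and $\norm{\bN_{3}}^{2}=16$.

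A cube can be placed so that its group contains $\DD_{n}$, with an $n$-fold axis along $Oz$. The corresponding rotated copy of $\bC$ lies in $P$. By~\eqref{eq:D2}, its value at $\be_{3}$ is $8$ if $n=4$, and $-16/3$ if $n=3$. At $\be_{3}$ we also have $\bT=8$ and $\bN_{n}=0$. After multiplication by $\rho=1$ or $\rho=-3/2$ respectively, this copy therefore has the form $\bT\pm\kappa\bN_{n}$ with $\kappa\ge0$. The rotation by $\pi/n$ shows that both signs occur, and comparing norms gives $280+\kappa^{2}\norm{\bN_{n}}^{2}=480\rho^{2}$.

Next, the tensor $(\bT^{2})_{0}$ is fixed by $\OO(2)$, so it is a multiple of $\bT$. Taking the scalar product with $\bT$ shows that the factor is $J_{3}/J_{2}$. The same argument applies to $\bC$, and~\eqref{eq:TC} yields
\[
(\bT^{2})_{0}=\tfrac{18}{7}\,\bT,\qquad (\bC^{2})_{0}=4\,\bC.
\]
With $\bN:=\kappa\bN_{n}$, the two cubic tensors $\bT\pm\bN$ thus satisfy $\bd_{2}'=0$ and $(\bH^{2})_{0}=\gamma\bH$, where $\gamma=4\rho$. The constants are
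\begin{equation}\label{eq:const}
(\kappa,\gamma)=(5,\,4)\quad\text{if } n=4,\qquad (\kappa,\gamma)=(5\sqrt2,\,-6)\quad\text{if } n=3.
\end{equation}
From now on we write $\bH=\delta\bT+\tau\bN$, so that $\tau=\sigma/\kappa$.

\begin{lem}\label{lem:key}
On the plane $P$,
\[
\bd_{2}'=100(\delta^{2}-\tau^{2})\,\bt,\qquad
(\bH^{2})_{0}-\gamma\delta\,\bH=\bigl(\tfrac{18}{7}-\gamma\bigr)(\delta^{2}-\tau^{2})\,\bT.
\]
\end{lem}

\begin{proof}
Each left-hand side is homogeneous quadratic in $(\delta,\tau)$ and vanishes at $(1,\pm1)$. It is therefore $\delta^{2}-\tau^{2}$ times its value at $(1,0)$.
\end{proof}

\subsection{The reconstruction theorem}
Let $\bH$ be tetragonal or trigonal. It is then neither transversely isotropic nor cubic, so we have $\tau>0$ and $\delta^{2}\neq\tau^{2}$.

The two parameters are invariants of $\bH$. Indeed, by Lemma~\ref{lem:key},
\[
K_{4}:=3J_{4}-J_{2}^{2}=3\norm{\bd_{2}'}^{2}>0,\qquad J_{5}=\bd_{2}'\cdot\bH\bd_{2}'=4\delta K_{4},
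\]
because $\norm{\bt}^{2}=2/3$ and $\bt\cdot\bH\bt=H_{3333}=8\delta$. Since $J_{2}=280\delta^{2}+\sigma^{2}\norm{\bN_{n}}^{2}$, we obtain
\begin{equation}\label{eq:inv}
\delta=\frac{J_{5}}{4K_{4}},\qquad \sigma=\frac{\sqrt{K_{10}}}{\sqrt2\,\norm{\bN_{n}}K_{4}},\qquad K_{10}:=2J_{2}K_{4}^{2}-35J_{5}^{2}>0.
\end{equation}

\begin{thm}\label{thm:Dn}
Let $\bH$ be tetragonal or trigonal, and let $\varepsilon=\pm1$. Then $\bH=\cT+\cC$, where
\[
\cT=\frac{7(\delta-\varepsilon\tau)}{2000(\delta^{2}-\tau^{2})^{2}}\,\bd_{2}'\ast\bd_{2}',\qquad
\cC=\bH-\frac{(\bH^{2})_{0}-\gamma\delta\,\bH}{(\frac{18}{7}-\gamma)(\delta+\varepsilon\tau)}
\]
are respectively a transversely isotropic covariant and a cubic covariant.
\end{thm}

\begin{proof}
By Lemma~\ref{lem:key} and $\bT=35\,\bt\ast\bt$, both $\cT$ and $\bH-\cC$ equal $(\delta-\varepsilon\tau)\bT$. Hence $\cC=\varepsilon\tau(\bT+\varepsilon\bN)$, which is cubic.
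\end{proof}

\subsection{The tetragonal and trigonal formulas}
Inserting~\eqref{eq:const} gives Theorems 6.4 and 6.9 of~\cite{OKDD}. For $k=1,2$, put $s=(-1)^{k+1}\sigma$.

\begin{cor}[Tetragonal class, $\varepsilon=(-1)^{k}$]
We have $\bH=\cT+\cC$ with
\[
\cT=\frac{7(5\delta+s)}{16(25\delta^{2}-\sigma^{2})^{2}}\,\bd_{2}'\ast\bd_{2}',\qquad
\cC=\Bigl(1-\frac{14\delta}{5\delta-s}\Bigr)\bH+\frac{7\,(\bH^{2})_{0}}{2(5\delta-s)}.
\]
\end{cor}

\begin{cor}[Trigonal class, $\varepsilon=(-1)^{k+1}$]
We have $\bH=\cT+\cC$ with
\[
\cT=\frac{7(10\delta-s\sqrt2)}{8(50\delta^{2}-\sigma^{2})^{2}}\,\bd_{2}'\ast\bd_{2}',\qquad
\cC=\Bigl(1-\frac{7\delta}{10\delta+s\sqrt2}\Bigr)\bH-\frac{7\,(\bH^{2})_{0}}{6(10\delta+s\sqrt2)}.
\]
\end{cor}

\begin{rem}
Substituting~\eqref{eq:inv}, with $k=1$ in the tetragonal case and $k=2$ in the trigonal case, gives Corollaries 6.6 and 6.11 of~\cite{OKDD}.
\end{rem}

\section{Conclusion}

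The factorization theorem needs only the existence of one complex root. Given the standard normal forms, the orthotropic reconstruction is an interpolation, and the tetragonal and trigonal reconstructions are fixed by the values of two quadratic covariants on three lines of a plane. One step remains a verification rather than a derivation: Lemma~\ref{lem:lambda}, which is reduced to summing the two columns of a table.

\end{document}
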